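\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Explicit resistance exponents for branching random walk]{Explicit exponents for the resistance of critical branching random walk below six dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the expected resistance from the root to generation $n$ in the trace of the incipient infinite oriented branching random walk is $O(n^{1/2}\log^{3/2}n)$ when $d\le2$, is $O(n^{3/4})$ when $d=3$, and is $O(n^{99/100})$ when $d=4,5$. This improves the bound $O(n^{1-\alpha})$ of J\'arai and Nachmias, in which $\alpha>0$ is unspecified.
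\end{abstract}

\maketitle

\section{{\bf Introduction}}

We consider a critical Galton--Watson tree conditioned on non-extinction whose particles perform a random walk in $\Z^d$. Recording the position and generation of each particle maps the tree onto a multigraph in $\Z^d\times\Z_+$, the \emph{trace}. We give each edge unit resistance and write $R(n)$ for the expected effective resistance between the root and generation $n$.

Barlow, J\'arai, Kumagai and Slade \cite{BJKS} showed that the resistance grows linearly when $d>6$, and asked about lower dimensions. J\'arai and Nachmias \cite{JN} proved that $R(n)=O(n^{1-\alpha})$ for $d\le5$, with a universal but unspecified $\alpha>0$. They work in $d=5$, and the lower dimensions inherit the same $\alpha$ by projection. For $d=6$, J\'arai and Mata L\'opez \cite{JM} obtained $R(n)=O(n\log^{-\xi}n)$ for some $\xi>0$. Here we give an explicit exponent in every dimension below six.

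\begin{theorem}\label{main}
Suppose that the progeny distribution has mean $1$, positive variance and a finite third moment. Suppose that the step distribution is symmetric, has a finite fourth moment, and that its support generates $\Z^d$. Then there is $C<\infty$ such that for all $n\ge2$,
\[
R(n)\le\begin{cases}
Cn^{1/2}(\log n)^{3/2}&\text{if } d\le2,\\
Cn^{3/4}&\text{if } d=3,\\
Cn^{99/100}&\text{if } d=4,5.
\end{cases}
\]
\end{theorem}

There are two separate arguments. For $d=2,3$ we follow ancestral lines backwards, letting them switch between particles that occupy the same site. The energy of the resulting flow counts the edges shared by two such lines. A shared edge is penalized whenever the rest of the population meets later shared edges. A last-exit decomposition bounds the second moment of this penalty, and taking a square root gives the exponent $d/4$. The idea of passing through a higher moment of an escape probability comes from Lawler's proof of the Flory bound for loop-erased random walk \cite{Law}.

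For $d=4,5$ we keep the basic idea of \cite{JN}: intersections between side trees close loops, whose branches can be estimated recursively. Instead of conditioning on good and bad blocks, we send a small prescribed current around every loop in a wide range of scales. The gain in energy is then given by integrals that can be evaluated.

\medskip
\noindent{\bf Remark 1.} The hypotheses are those of \cite{JN}, except that a fourth moment of the steps replaces an exponential moment. The constant $C$ depends on the two distributions.

\noindent{\bf Remark 2.} The first $n$ generations contain $O(n^2)$ edges in probability. By the commute time identity, the mean time for simple random walk on the trace to reach generation $n$ is therefore, in probability, $O(n^{5/2}\log^{3/2}n)$, $O(n^{11/4})$ and $O(n^{2.99})$ in the three cases.

\noindent{\bf Remark 3.} We do not determine the true growth of $R(n)$. It is noted in \cite{JM} that $R(n)$ is at least of order $\log n$, and suggested there that this is sharp for $d=1$ and possibly for $d=2$. Our argument does not reach that bound.

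\subsection{The branching random walk}
Let $\{p(k)\}$ be the progeny distribution and $\sigma^2$ its variance, and note that $p(0)>0$. We write $|v|$ for the generation of a particle $v$ and $\Phi(v)\in\Z^d\times\Z_+$ for its \emph{site}, that is, its position and generation. The root is at $(o,0)$. Each tree edge $\{u,v\}$ gives its own edge $\{\Phi(u),\Phi(v)\}$ of the trace, so parallel edges are kept, as in \cite{JN,JM}.

We abbreviate the unconditioned branching random walk by BRW and denote its generation sizes by $Z_t$. We use the classical facts \cite{AN}
\begin{equation}\label{gw}
\E[Z_{t+s}^2\mid Z_t]=Z_t^2+\sigma^2sZ_t,\qquad \prob(Z_t>0)\le C/t .
\end{equation}
The conditioned process (IIBRW) consists of a backbone $V_0,V_1,\dots$ with an independent \emph{side tree} at each $V_i$. A side tree has progeny law $(k+1)p(k+1)$ in its first generation and $p(k)$ afterwards, so each of its later generations also has mean size $\sigma^2$. By size-biasing \cite{LPP}, for any nonnegative function $\Psi$ of the first $t$ generations and of a particle in generation $t$,
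\begin{equation}\label{spine}
\E_{\rm BRW}\sum_{|u|=t}\Psi(u)=\E_{\rm IIBRW}\,\Psi(V_t).
\end{equation}

\subsection{Electrical resistance}
We regard flows as functions on the edges, oriented upwards, with the $\ell^2$ inner product. We use three standard facts \cite{LP}. The effective resistance is the least energy $\|\theta\|^2$ of a unit flow. It does not increase when edges are added or vertices are identified. It satisfies the triangle inequality.

\subsection{The two main estimates}
The first estimate concerns the BRW. Write $\theta(u)$ for the value of a flow $\theta$ on the edge joining $u$ to its parent, and put $G_n=\sum_{s=1}^ns^{-d/2}$. On $\Z^d$ we use the norm $\|x\|^2=x\cdot\Sigma^{-1}x$, where $\Sigma$ is the covariance matrix of a step.

\begin{theorem}[Square summable energy]\label{square}
For every $n$ there is a random flow $\theta$ of strength $Z_n$ from $(o,0)$ to generation $n$ in the trace of the BRW, such that
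\[
q(x,t)=\E\sum_{u:\,\Phi(u)=(x,t)}\theta(u)^2
\]
satisfies, for all integers $1\le\tau\le n/2$,
\[
\sum_{\tau\le t<2\tau}\ \sum_{x\in\Z^d}\Big(1+\frac{\|x\|}{\sqrt\tau}\Big)^4q(x,t)^2\le\frac{CG_n^3n^2}{\tau}.
\]
\end{theorem}

The second concerns the IIBRW. Let $Y_n$ be the resistance between $\Phi(V_0)$ and $\Phi(V_n)=(S_n,n)$ in the trace of the first $n$ generations, and set
\[
f(n)=\E Y_n,\qquad e(n)=n^{-1}\E\big[Y_n\|S_n\|^2\big].
\]

\begin{theorem}[Induction step]\label{step}
Let $d=5$ and $L=10^{38}$. There is $m_0$ such that if $m\ge m_0$ and $F\ge1$ satisfy
\begin{equation}\label{hyp}
f(m)\le F,\qquad \max_{k\le m}f(k)\le3F,\qquad e(m)\le15F,
\end{equation}
then $f(Lm)\le0.41\,LF$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main} assuming Theorems \ref{square} and \ref{step}.}
We may append to each step an independent coordinate that is uniform on $\{-1,0,1\}$. Forgetting it only identifies vertices of the trace, so it suffices to treat $d=2,3,5$.

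Let $d\in\{2,3\}$ and apply Theorem \ref{square} with $n=2m$. Since $\sum_x(1+\|x\|/\sqrt\tau)^{-4}\le C\tau^{d/2}$, the Cauchy--Schwarz inequality gives
\[
\sum_{\tau\le t<2\tau}\sum_xq(x,t)\le CG_n^{3/2}n\,\tau^{d/4}.
\]
Summing over $\tau=1,2,4,\ldots\le m$, the expected energy of $\theta$ up to generation $m$ is at most $CG_n^{3/2}m^{1+d/4}$. Let $\mathcal R_m$ be the resistance to generation $m$ in the BRW, with $\mathcal R_m=0$ if $Z_m=0$. The energy is at least $Z_{2m}^2\mathcal R_m$, so by \eqref{spine}, \eqref{gw} and the branching property,
\[
\sigma^2mR(m)=\sigma^2m\,\E[Z_m\mathcal R_m]\le\E[Z_{2m}^2\mathcal R_m]\le CG_{2m}^{3/2}m^{1+d/4}.
\]
This is the claim, as $G_n=O(\log n)$ for $d=2$ and $G_n=O(1)$ for $d=3$.

Let $d=5$. If the backbone is cut into consecutive stretches, $Y_n$ is at most the sum of the corresponding variables for the stretches. The stretches are independent and their displacements are centered. Hence $f$ is subadditive and $e(Lm)\le e(m)+5Lf(m)$. Under \eqref{hyp} this gives
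\[
\max_{k\le Lm}f(k)\le(L+3)F,\qquad e(Lm)\le(5L+15)F.
\]
Together with Theorem \ref{step}, these show that \eqref{hyp} passes from $(m,F)$ to $(Lm,0.41LF)$. It holds for $(m_0,m_0)$ because $Y_k\le k$. Thus $f(n)\le3m_0(0.41L)^i$ for all $n\le m_0L^i$. Since $0.41<10^{-0.38}=L^{-1/100}$, we get $R(n)\le f(n)\le Cn^{99/100}$. \qed

\subsection{Some random walk estimates}
Let $\p_t(x)=\prob(S_t=x)$. The walk has period $1$ or $2$. By the local central limit theorem \cite[Chapter 2]{LL} there is $\kappa>0$ with
\begin{equation}\label{lclt}
\p_t(x)=\kappa t^{-d/2}\big(e^{-\|x\|^2/2t}+o(1)\big)\qquad\text{as }t\to\infty,
\end{equation}
uniformly over the $x$ allowed by parity. In particular $\p_t(x)\le C(1+t)^{-d/2}$. Define the symmetric functions
\[
\Pi(l_0,l_1,l_2)=\sup_{x_0,x_1,x_2}\sum_z\prod_{i=0}^2\p_{l_i}(z-x_i),\qquad
\Delta(l_0,l_1,l_2)=l_0l_1+l_0l_2+l_1l_2.
\]

\begin{lemma}\label{three}
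Let $d=5$ and $0\le l_0\le l_1\le l_2$. Then $\Pi\le C(1+l_1)^{-5/2}(1+l_2)^{-5/2}$. Moreover $\Pi\le(1+o(1))\kappa^2\Delta^{-5/2}$ as $l_1\to\infty$, uniformly in $l_0$ and $l_2$.
\end{lemma}

\begin{proof}
For the first claim, bound $\p_{l_1}$ and $\p_{l_2}$ by their maxima. For the second, take $x_0=o$. By \eqref{lclt} the sum is at most $\kappa^2(l_1l_2)^{-5/2}(\E\varphi(S_{l_0})+o(1))$, where
\[
\varphi(z)=\exp\big(-\|z-x_1\|^2/2l_1-\|z-x_2\|^2/2l_2\big).
\]
This function has Lipschitz constant $O(l_1^{-1/2})$. By the central limit theorem and uniform integrability, $S_{l_0}$ can be coupled to a Gaussian vector of the same covariance with mean error $o(\sqrt{l_1})$. The Gaussian expectation of $\varphi$ is largest when $x_1=x_2=o$, where it equals $(1+l_0/l_1+l_0/l_2)^{-5/2}$. This is at least $3^{-5/2}$, so it absorbs the additive errors.
\end{proof}

\subsection{Organization}
Section \ref{sec-flow} constructs the flow of Theorem \ref{square}, and Section \ref{sec-contact} proves that theorem. Sections \ref{sec-ind} and \ref{sec-loops}, which can be read independently of these, prove Theorem \ref{step}.

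\section{{\bf Setting up the flow}}\label{sec-flow}

We work with the BRW. A particle with no children is a \emph{leaf}. Every particle tosses an independent coin that shows heads with probability $\delta=p(0)/8$, and it is \emph{active} if it has children and its coin shows heads. Put
\[
\Lambda(\ell,j)=1+\log_2(2^\ell+2^j),
\]
so that $\max(\ell,j)+1\le\Lambda(\ell,j)\le\max(\ell,j)+2$. Independently at each site, we match some leaves with active particles. If the site holds $\ell$ leaves and $j$ active particles, then with probability $\max(\ell,j)/\Lambda(\ell,j)$ we take a uniform matching of size $\min(\ell,j)$, and otherwise the empty matching. A given leaf and a given active particle are thus matched with probability $1/\Lambda(\ell,j)$.

For $u,u'$ in the same generation, let $P(u,u')=1$ if $u=u'$ is unmatched. Let $P(u,u')=1/2$ if $u$ and $u'$ belong to the same matched pair, the case $u=u'$ included. Otherwise let $P(u,u')=0$. This matrix is symmetric and stochastic.

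\begin{definition}
A \emph{line} is a sequence of particles $(u_0,\dots,u_n)$ with $|u_t|=t$. Its weight is $\prod_{t<n}P(u_t,\text{parent of }u_{t+1})$. We let $\theta(u)$ be the total weight of the lines containing $u$.
\end{definition}

For a line of positive weight, the edges leading into $u_1,\dots,u_n$ form a path in the trace. The lines ending at a given particle have total weight $1$. Hence $\theta$ is a flow of strength $Z_n$ from $(o,0)$ to generation $n$.

Let $\mu_n$ be the measure obtained by summing over ordered pairs of lines $(u_t),(u_t')$, with the product of their weights, and taking expectations. Its mass is $\E Z_n^2=1+\sigma^2n$. We say that $u_t$ and $u'_t$ carry the first and second \emph{token}, and that all other particles are \emph{free}. Let $X_t$ be the position of the first token, and call $t$ a \emph{contact} if $u_t=u_t'$. Then
\begin{equation}\label{qmu}
q(x,t)=\mu_n(t\text{ is a contact},\ X_t=x).
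\end{equation}
The \emph{state} at time $t$ is the unlabelled collection of positions in generation $t$, with the carriers of the tokens marked.

We now describe $\mu_n$ forwards in time. A \emph{history} of length $n$ starts from one particle at $o$ carrying both tokens. In each generation $t<n$, the free particles reproduce and toss coins as usual, and the carriers make one of the moves below. A litter has $k$ children with weight $p(k)$, and the children take independent steps.
\begin{itemize}
\item[(J)] If the tokens are on one particle, it has a litter, and each token passes to one of the children.
\item[(A)] If the tokens are on two particles, each has a litter and passes its token to one of its children.
\item[(M)] If the tokens are on two particles at the same site, these may instead have a single litter between them, and each token passes to one of the children.
\end{itemize}
Summing over all choices of moves and of children defines a finite measure $\nu_n$ on histories. Let $\ell_t$ and $r_t$ be the numbers of free leaves and of free active particles at $(X_t,t)$. Put $g(\ell,j)=\ell/\Lambda(\ell,j)$ and $W=\prod_{t<n}W_t$, where
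\begin{equation}\label{weights}
W_t=\begin{cases}
1-\frac\delta2\,g(\ell_t,r_t+1)&\text{for move (J)},\\
1&\text{for move (A)},\\
\frac\delta2\,p(0)/\Lambda(\ell_t+1,r_t+1)&\text{for move (M)}.
\end{cases}
\end{equation}

\begin{lemma}\label{tokens}
The sequence of states has the same distribution under $\mu_n$ as under $W\nu_n$. Under $\mu_n/(1+\sigma^2n)$, the process $(X_t)$ is a random walk with step distribution $\p_1$.
\end{lemma}

\begin{proof}
Both measures are compositions of one-step kernels that depend only on the current state, so we compare these kernels. Under $\mu_n$, a token on an unmatched particle passes to each of its children with weight $1$. A token on a matched particle passes to each child of the active member of the pair with weight $1/2$.

Suppose that a carrier is matched to a free particle. Interchange the litters and coins of these two particles, keeping the matched pairs. This preserves probabilities and does not alter the next state, because the two particles share a site. We may therefore require the carrier to be the active member, provided we double the weight.

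For a carrier of one token the weight becomes $2\cdot\frac12=1$, as if it were unmatched. Thus two carriers that are not matched to each other give move (A) with weight $1$. For a carrier of both tokens the weight becomes $2\cdot\frac14=\frac12$. Given its nonempty litter and the free particles, such a carrier is matched with probability $\delta g(\ell_t,r_t+1)$, which gives the weight of (J). Finally, two carriers may be matched to each other. Either one may be the leaf, so the weight is $2p(0)\delta\,\Lambda(\ell_t+1,r_t+1)^{-1}\cdot\frac14$, which is that of (M).

For the second claim, sum over the second line, which produces a factor $Z_n$. By the same interchange, a single token has the kernel it would have with no matchings. So $(X_t)$ is distributed as the ancestral path of a particle of generation $n$, summed over such particles and weighted by $Z_n$. The claim follows because the steps are independent of the tree.
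\end{proof}

We next split $\mu_n$ at a contact $t$ with $X_t=x$. The pairs of lines of length $t$ that end at a given particle have total weight $1$. By \eqref{spine}, the first $t$ steps therefore have mass $\p_t(x)$, and they lead to generation $t$ of the IIBRW conditioned on $\Phi(V_t)=(x,t)$, with both tokens on $V_t$.

Shift $(x,t)$ to $(o,0)$. Let $\zeta$ be the configuration of the particles of this generation other than $V_t$, and let $M$ be the number of particles at $o$, including $V_t$. Let $b$ be a BRW with coins started from $\zeta$, which we call the \emph{background}. We write $\E_{x,t}$ for expectation over $\zeta$ and $b$. By Lemma \ref{tokens}, on the event in \eqref{qmu} the states from time $t$ onwards are described by the measure
\begin{equation}\label{split}
\p_t(x)\,W(a,b)\,\nu_{n-t}(da)\,\prob_{x,t}(db).
\end{equation}
Here $a$ is a history, and $W(a,b)$ is given by \eqref{weights} with the particles of $b$ added to the free particles of $a$. With no background,
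\begin{equation}\label{mass}
\int W(a,\emptyset)\,\nu_{n-t}(da)=1+\sigma^2(n-t).
\end{equation}

\section{{\bf Analysis of contacts}}\label{sec-contact}

Fix a history $a$ of length $n-t$. Let $K^a_s\ge1$ be the number of particles of $a$ at the site of its first token at time $s$, and let $N_s$ be the number of particles of $b$ there. Put $c_0=\delta p(0)/36$ and
\[
U(a,b)=\prod_{\substack{1\le s<n-t\\ s\text{ a contact of }a}}U_s,\qquad U_s=1-\frac{c_0}{(K^a_s)^2}\one_{\{N_s\ge1\}}.
\]
We first show that on average the background penalizes each contact that it visits.

\begin{lemma}\label{penalty}
We have $\E_{x,t}[W(a,b)\mid\zeta]\le W(a,\emptyset)\,\E_{x,t}[U(a,b)\mid\zeta]$.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(\ell,j)$ and $y=2^j/(2^\ell+2^j)$. Increasing $\ell$ by one increases $\Lambda$ by $\log_2(2-y)\le1-y/2$. Increasing $j$ by one increases $\Lambda$ by $\log_2(1+y)\le2y$. Since $\Lambda\ge\ell+1$,
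\[
g(\ell+1,j)-g(\ell,j)\ge\frac{1+\ell y/2}{2\Lambda^2},\qquad
0\ge g(\ell,j+1)-g(\ell,j)\ge-\frac{2\ell y}{\Lambda^2}.
\]
An additional particle is a leaf with probability $p(0)$ and is active with probability at most $\delta=p(0)/8$. It therefore increases $g$ by at least $p(0)/(2\Lambda^2)$ in expectation, whatever $\ell$ and $j$ are.

Let $\rho_s=W_s(a,b)/W_s(a,\emptyset)$. If $s$ is not a contact then $\rho_s\le1$, as $\Lambda$ is increasing. If $s$ is a contact, add the $N_s$ background particles one at a time. Before the first addition $\Lambda\le3K_s^a$, and $W_s\le1$. Hence averaging over the leaf indicators and coins of these particles gives
\begin{equation}\label{onesite}
\E[\rho_s\mid N_s]\le U_s.
\end{equation}

In the expectation of $\prod\rho_s$, the product being over contacts, we now replace $\rho_s$ by $U_s$ one factor at a time, starting with the last. Realize $b$ by giving each particle a leaf indicator, a coin, and an independent nonempty family of descendants that is used only if the particle is not a leaf. When treating the contact $s$, condition on everything except the leaf indicators and coins of the $N_s$ particles at that site.

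The earlier factors are then fixed. The factor $\rho_s$, averaged over the coins, is a decreasing function of the leaf indicators. The later factors $U_{s'}$ do not involve these coins, and they are increasing in the leaf indicators. By Harris' inequality \cite{Har}, an increasing and a decreasing function of independent Bernoulli variables are negatively correlated. With \eqref{onesite}, this shows that the replacement does not decrease the expectation. At the end we discard the factor $U_0\le1$.
\end{proof}

\begin{lemma}\label{mult}
Uniformly in $a$, $x$ and $t\le n$, with $U=U(a,b)$,
\[
\E_{x,t}[UM^2]\le CG_n^3\,\E_{x,t}[U/M].
\]
\end{lemma}

\begin{proof}
Condition on the positions of the backbone. Then $b$ is a union of independent processes $b_1,\dots,b_t$, where $b_i$ comes from the side tree of $V_{t-i}$. Correspondingly $M=1+\sum_iM_i$. We have $\E M_i\le Ci^{-d/2}$. Splitting pairs of particles at their last common ancestor, and using the third moment of the progeny when this ancestor is $V_{t-i}$, we also have
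\[
\E[M_i(M_i-1)]\le C\sup_z\sum_{j=1}^i\sum_y\p_{i-j}(y)\p_j(z-y)^2\le CG_ni^{-d/2}.
\]

The process $b_i$ starts with $\sigma^2$ particles on average. By Jensen's inequality they are all leaves with probability at least $p(0)^{\sigma^2}$, and in that case $b_i$ has no effect on $U$. Let $U^{ij}\ge U$ be the value of $U$ when $b_i$ and $b_j$ are deleted, where possibly $i=j$. Then
\[
\E[UM_iM_j]\le\E[M_iM_j]\,\E U^{ij}\le p(0)^{-2\sigma^2}\,\E[M_iM_j]\,\E U.
\]
Summing, and averaging over the backbone, gives $\E_{x,t}[UM^2]\le CG_n^2\,\E_{x,t}U$. Two applications of Cauchy--Schwarz now give $\E_{x,t}[UM]\le CG_n\E_{x,t}U$ and
\[
\E_{x,t}[U/M]\ge\frac{(\E_{x,t}U)^2}{\E_{x,t}[UM]}\ge\frac{\E_{x,t}U}{CG_n}.\qedhere
\]
\end{proof}

Now define
\[
D(x,t)=\p_t(x)^2\int\E_{x,t}\Big[\frac{W(a,b)}{M^2}\Big]\,\E_{x,t}\Big[\frac{U(a,b)}{M}\Big]\,\nu_{n-t}(da).
\]
Here one history is tested against two independent backgrounds. This is what one sees at the last meeting of the contacts with an independent BRW.

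\begin{lemma}\label{lastexit}
For $1\le\tau\le n/2$ we have
\[
\sum_{\tau\le t<2\tau}\sum_x\big(1+\|x\|/\sqrt\tau\big)^4D(x,t)\le Cn/\tau.
\]
\end{lemma}

\begin{proof}
Take a sample of $\mu_n$ and an independent BRW $T'$ started at $(o,0)$. Let $K_t$ be the number of particles of the first sample at $(X_t,t)$, and set
\[
\epsilon_t=c_0K_t^{-2}\,\one\{t\text{ is a contact and }T'\text{ visits }(X_t,t)\}.
\]
By telescoping,
\[
\sum_{\tau\le t<n}\epsilon_t\prod_{t<s<n}(1-\epsilon_s)=1-\prod_{\tau\le s<n}(1-\epsilon_s)\le\one\{T'\text{ reaches generation }\tau\}.
\]
Multiply by $\max_{t\le2\tau}(1+\|X_t\|/\sqrt\tau)^4$ and integrate. The right side gives at most $Cn/\tau$, by \eqref{gw}, Lemma \ref{tokens} and Doob's inequality.

It remains to show that the integral of $\one_{\{X_t=x\}}\epsilon_t\prod_{t<s<n}(1-\epsilon_s)$ is at least $c_0p(0)D(x,t)$. Represent the first sample by \eqref{split}, so that $K_t=M$ and $K_{t+s}\ge K^a_s$. Write the indicator that $T'$ visits $(x,t)$ as $\sum_u1/M'$, where $u$ runs over the $M'$ particles of $T'$ at that site. Keep only the terms in which $u$ is a leaf, so that all later particles of $T'$ descend from the other members of its generation. By \eqref{spine}, the expectation over $T'$ is then at least
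\[
c_0M^{-2}\,p(0)\,\p_t(x)\,\E_{x,t}\big[U(a,b')/M'\big],
\]
where $(b',M')$ is an independent copy of $(b,M)$. Integrating against \eqref{split} completes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{square}.}
Since $M$ is determined by $\zeta$, Cauchy--Schwarz and Lemmas \ref{penalty} and \ref{mult} give, for each $a$,
\begin{align*}
\big(\E_{x,t}W(a,b)\big)^2&\le\E_{x,t}[W(a,b)/M^2]\ \E_{x,t}[W(a,b)M^2]\\
&\le CG_n^3\,W(a,\emptyset)\,\E_{x,t}[W(a,b)/M^2]\ \E_{x,t}[U(a,b)/M].
\end{align*}
By \eqref{qmu} and \eqref{split}, $q(x,t)=\p_t(x)\int\E_{x,t}W(a,b)\,\nu_{n-t}(da)$. Applying Cauchy--Schwarz to this integral and using \eqref{mass}, we obtain
\[
q(x,t)^2\le CG_n^3\,n\,D(x,t).
\]
The theorem follows from Lemma \ref{lastexit}. \qed

\section{{\bf Setting up the induction step}}\label{sec-ind}

From now on $d=5$ and \eqref{hyp} holds. We work with the first $n=Lm$ generations of the IIBRW. Put
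\[
A=e^{22},\qquad B=e^{82},
\]
so that $A>3\cdot10^9$, $\log(B/A)=60$ and $B/L<0.005$. All $o(1)$ terms refer to $m\to\infty$. They, and the constants $C$, may depend on $A,B,L$ and the two distributions, but not on $F$.

For $0\le j<L$, the \emph{block} of a particle $u$ of generation $jm$ is the tree of its descendants up to generation $(j+1)m$. The blocks partition the edges. For $v\ne u$ in this block, the \emph{segment} of $v$ is the path from $u$ to $v$. Let $I_v$ be the unit current flow from $\Phi(u)$ to $\Phi(v)$ in the trace of the block. Flows in different blocks are orthogonal. Within a block, $\langle I_v,I_w\rangle$ is the voltage drop of $I_v$ from $\Phi(u)$ to $\Phi(w)$, so the maximum principle gives
\begin{equation}\label{maxp}
0\le\langle I_v,I_w\rangle\le\|I_v\|^2.
\end{equation}
The ancestral path of any $v$ is a concatenation of segments. Adding their flows gives a unit flow $J_v$ from $(o,0)$ to $\Phi(v)$. For $J=J_{V_n}$ we have $\E\|J\|^2=Lf(m)$.

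\begin{definition}
A \emph{loop} is a pair $(v,v')$ of particles off the backbone, in a common generation $t\le n$, that lie in the side trees of $V_s$ and $V_{s'}$ respectively, where
\[
s'\ge s+m\qquad\text{and}\qquad h:=t-s\in[Am,Bm].
\]
Its \emph{left} and \emph{right sides} are the paths from $V_s$ to $v$ and to $v'$. The loop is \emph{closed} if $\Phi(v)=\Phi(v')$.
\end{definition}

With $\kappa$ as in \eqref{lclt}, define
\[
H=\sum_{(v,v')\text{ closed}}\omega(h)\,(J_v-J_{v'}),\qquad\omega(h)=\frac{2^{5/2}}{\kappa\sigma^4\sqrt h}.
\]
This flow has zero divergence at every vertex of the trace. Along the backbone it runs against $J$, as the next lemma quantifies.

\begin{lemma}\label{linear}
For large $m$ we have $\E\langle J,H\rangle\le-L\big(29.8f(m)-10^{-6}F\big)$.
\end{lemma}

\begin{proof}
Let $Y^{(j)}=\|I_{V_{(j+1)m}}\|^2$, which is a copy of $Y_m$. By \eqref{maxp},
\[
\langle J,J_v-J_{v'}\rangle\le-\sum_{\lfloor s/m\rfloor<j<\lfloor s'/m\rfloor}Y^{(j)},
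\]
and there are at least $(s'-s)/m-2$ terms. None of them involves the side trees of $V_s$ and $V_{s'}$. Besides the $m$ backbone steps in block $j$, the loop has $2h-m$ further steps. So the expectation of $Y^{(j)}$ times the number of closed loops with given $(s,s',t)$ is
\[
\sigma^4\,\E\big[Y_m\,\p_{2h-m}(S_m)\big]\ge\sigma^4\kappa(2h)^{-5/2}\big(f(m)-8F/A\big)_+
\]
for large $m$. Here we used \eqref{lclt}, the inequality $e^{-y}\ge1-y$, and the bounds $2h-m\ge Am$ and $e(m)\le15F$.

Multiplication by $\omega(h)$ turns the prefactor into $h^{-3}$. We sum over $s\le n-Bm$ and over $h$ and $s'$. The resulting coefficient of $(f(m)-8F/A)_+$ is a Riemann sum converging to
\[
(L-B)\int_A^B\frac{(h-2)^2}{2h^3}\,dh\ge(L-B)(30-2/A)>29.8\,L.\qedhere
\]
\end{proof}

\begin{lemma}\label{quadratic}
For large $m$ we have $\E\|H\|^2\le L\big(1500f(m)+F\big)$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{step} assuming Lemma \ref{quadratic}.}
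The flow $J+H/50$ is a unit flow from $\Phi(V_0)$ to $\Phi(V_n)$. Hence
\begin{align*}
\frac{f(Lm)}L&\le\Big(1-\frac{2\cdot29.8}{50}+\frac{1500}{2500}\Big)f(m)+0.001F\\
&=0.408f(m)+0.001F\le0.41F.\tag*{\qed}
\end{align*}

\section{{\bf Analysis of pairs of loops}}\label{sec-loops}

We expand $\|H\|^2$ as a sum over ordered pairs of loops $(v_1,v_1')$, $(v_2,v_2')$, with parameters $s_i,s_i',t_i,h_i$. Each pair of closed loops contributes $\omega(h_1)\omega(h_2)\,\Xi$, where
\[
\Xi=\langle J_{v_1}-J_{v_1'},\,J_{v_2}-J_{v_2'}\rangle.
\]
If $s_2\ge t_1+m$ or $s_1\ge t_2+m$, the two flows use different blocks and $\Xi=0$. We discard these pairs.

\subsection{Shapes}
The \emph{shape} of a pair is the rooted subtree spanned by the marked particles $V_n,v_1,v_1',v_2,v_2'$, up to isomorphism. It has at most four \emph{branch vertices}, meaning vertices with more than one child in the shape. No vertex has more than three children in it.

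We use the many-to-few formula (see \cite{HR}), which follows by choosing the marked children one generation at a time. Let $\phi_j$ be the $j$th factorial moment of the progeny, so $\phi_0=\phi_1=1$, $\phi_2=\sigma^2$ and $\phi_3<\infty$. The \emph{mass} of a shape is the product of $\phi_j$ over its vertices, $j$ being the number of children in the shape. Attach to each vertex an independent branching process whose first generation has size $k$ with probability $(k+j)!\,p(k+j)/(k!\,\phi_j)$, and give all edges independent steps. The formula says that the expected sum of a nonnegative functional over the pairs with a given shape equals the mass times the expectation of the functional in this tree. Note that a vertex with $j=1$ receives an ordinary side tree.

Let $\varepsilon_i$ equal $1$ on the edges of the left side of loop $i$, $-1$ on those of its right side, and $0$ elsewhere. The two loops share a path of $c\ge0$ edges, on which $\varepsilon_1\varepsilon_2$ is constant. We call the shape \emph{aligned} if $c>0$ and this constant is $1$. Put
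\[
l_i=2h_i-c,\qquad l=l_1+l_2,\qquad\Delta=\Delta(c,l_1,l_2)=4h_1h_2-c^2.
\]
Then
\begin{equation}\label{deltal}
\Delta=cl+l_1l_2\ge l\big(c+\tfrac12\min(l_1,l_2)\big)\ge l\min(h_1,h_2)\ge Aml.
\end{equation}

Call a segment \emph{regular} if it has length $m$, if $\varepsilon_1\varepsilon_2=1$ on all its edges, and if it contains no branch vertex except possibly its top. There are at most $c/m$ regular segments, and none unless the shape is aligned.

\begin{lemma}\label{segments}
The quantity $\Xi$ is at most the sum of $\|I_z\|^2$ over the tops $z$ of the regular segments and of at most ten other segments, which lie in the shape and are determined by it.
\end{lemma}

\begin{proof}
For any $v,w$, the product $\langle J_v,J_w\rangle$ is the sum of $\|I_z\|^2$ over the segments of length $m$ common to their ancestral paths, plus at most one term of the form \eqref{maxp}. Expand $\Xi$ into four such products. By \eqref{maxp} we may drop the extra terms of the two products with a minus sign, and bound each of the other two by the energy of one segment.

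What remains is $\sum_z\varepsilon_1\varepsilon_2\|I_z\|^2$, where $|z|$ is a positive multiple of $m$ and the signs are evaluated on the edge leading into $z$. Suppose that $\varepsilon_1\varepsilon_2=1$ there and that the segment is not regular. Then it contains a branch vertex below $z$, since a downward path can leave loop $i$ only at $V_{s_i}$. The first loop has at most two edges in each generation, so each of the branch vertices accounts for at most two such $z$.
\end{proof}

Consider one of these segments, in the tree given by the many-to-few formula. If it is regular, monotonicity bounds $\|I_z\|^2$ by a copy of $Y_m$ built from the segment and its side trees. Otherwise, remove the edges of the segment whose lower end is a branch vertex. The triangle inequality bounds $\|I_z\|^2$ by $4$ plus at most five variables of type $Y_k$ with $k\le m$. The mean of the bound is $f(m)$ in the first case and at most $19F$ in the second. In both cases the bound is independent of the steps on the rest of the shape.

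Let $c',l_1',l_2'$ be the values of $c,l_1,l_2$ when the edges of the segment are not counted. Given the steps on the segment, both loops are closed with probability at most $\Pi(c',l_1',l_2')$. We claim that $\Delta'=\Delta(c',l_1',l_2')$ satisfies
\begin{equation}\label{deltaprime}
\Delta'\ge\Delta/16\ \text{ always},\qquad\Delta'\ge(1-1/A)\Delta\ \text{ for a regular segment}.
\end{equation}
For a regular segment $\Delta'=\Delta-ml$, and \eqref{deltal} applies. In general, $\Delta$ is the determinant of the quadratic form $(y_1,y_2)\mapsto\sum_{\text{edges}}(y_1\varepsilon_1+y_2\varepsilon_2)^2$, and $\Delta'$ is the determinant with the segment omitted. In each generation the numbers $y_1\varepsilon_1+y_2\varepsilon_2$ add up to zero, and at most four are nonzero. Omitting one leaves at least a quarter of the sum of squares. This proves \eqref{deltaprime}.

\subsection{Summing over shapes}
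Up to exchanging the loops, there are four kinds of shapes. Each is described by $\min(s_1,s_2)$, $h_1$, $h_2$ and three more parameters. We give the lengths of their ranges up to $O(1)$.
\begin{itemize}
\item[(I)] $s_1=s_2=s$. The left sides share $x$ edges and the right sides share $y$, where $x,y\le\min(h_1,h_2)$ and $c=x+y$. Either $s_1'=s_2'\le s+y$, or one $s_i'$ equals $s+y$ and the other is larger. So the last parameter has range $y+(h_1-y)+(h_2-y)=h_1+h_2-y$.
\item[(II)] $s_1<s_2<s_1'$. Only the right sides overlap, and $c\le\min(h_1,h_2)$. The second parameter is $u=t_1-s_2-c\in[0,h_1-c]$. As in (I), the last has range $c+u+(h_2-c)=u+h_2$.
\item[(III)] $s_1'=s_2$. The parameters $s_1',s_2',c$ have ranges at most $h_1$, $h_2$ and $\min(h_1,h_2)$.
\item[(IV)] $s_1'<s_2<t_1+m$. Here $c=0$, and $s_1',s_2',s_2$ have ranges at most $h_1$, $h_2$ and $h_1+m$.
\end{itemize}
Shapes of kinds (III) and (IV) are not aligned.

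We now measure lengths in units of $m$. Put $\Gamma=(1-c^2/(4h_1h_2))^{-5/2}$ and
\[
Q=\int_{\rm(I),(II)}\frac{c\,\Gamma}{(h_1h_2)^3},\qquad Q'=\int_{\rm(I)\text{--}(IV)}\frac{\Gamma}{(h_1h_2)^3}.
\]
The integrals are over $h_1,h_2\in[A,B]$ and the three further parameters, and they include the exchanged versions of (II)--(IV).

\begin{lemma}\label{integrals}
We have $Q\le1495$ and $Q'\le4000/A$.
\end{lemma}

\begin{proof}
Let $r$ be the ratio of the smaller to the larger of $h_1,h_2$. By homogeneity, the larger one, $h$, is integrated against $2\,dh/h$, which has mass $120$.

For (I), take $h=1$ and substitute $x+y=2rz$. The area element becomes $4r^2\min(z,1-z)\,dz$. By symmetry in $x$ and $y$ we may replace $1+r-y$ by $1+r-rz$, which is at most $2-z$. So (I) contributes at most
\[
960\int_0^1\min(z,1-z)\,z(2-z)\int_0^1(1-rz^2)^{-5/2}\,dr\,dz=640\,\mathcal I,
\]
where, with $w=\sqrt{1-z^2}$,
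\[
\mathcal I=\int_0^1\min(z,1-z)\,\frac{2-z}z\,(w^{-3}-1)\,dz.
\]
On $[0,\frac12]$ and $[\frac12,1]$ the integrand has the respective primitives
\[
\frac{2z-1}w-2z+\frac{z^2}2,\qquad\frac{3(1-z)}w-2\log(1+w)+3z-\frac{z^2}2.
\]
Thus $\mathcal I=\frac54-\sqrt3+2\log(1+\frac{\sqrt3}2)<0.766$, and (I) contributes less than $491$.

For (II), integrate over $u$ and add the exchanged version. With $h=1$ this gives
\[
N(c)=\tfrac12(1-c)^2+(1-c)r+\tfrac12(r-c)^2+(r-c),
\]
and
\[
\int_0^rc\,N(c)\,dc=r^2\Big(\frac14+\frac r3-\frac{r^2}6\Big).
\]
The last bracket is at most $5/12$. Since $(1-y)^{-5/2}\le1+5y$ on $[0,\frac14]$, we have $\Gamma\le1+5r/4$. So $\int_0^rc\,N\,\Gamma\,dc\le r^2(\frac14+0.86r)$, and (II) contributes at most
\[
2\int_A^B\frac{dh}h\int_{A/h}^1\Big(\frac1{4r}+0.86\Big)dr\le\frac{60^2}4+120\cdot0.86<1004.
\]
Hence $Q\le1495$.

We turn to $Q'$. A shape with $c^2>h_1h_2$ is of kind (I) and has $c\ge A$, so such shapes contribute at most $Q/A$. For the others $\Gamma\le3$. For given $h_1,h_2$, the list above shows that the remaining parameters have total volume at most $6h_1h_2(h_1+h_2)$. Therefore
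\[
Q'\le\frac QA+18\int_A^B\!\!\int_A^B\frac{h_1+h_2}{(h_1h_2)^2}\,dh_1\,dh_2\le\frac{1495+18\cdot120}A\le\frac{4000}A.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Lemma \ref{quadratic}.}
We return to integer lengths. For each segment in Lemma \ref{segments}, the largest of $c',l_1',l_2'$ is of order $m$, because $c'+l_1'\ge h_1$. By \eqref{deltal} and \eqref{deltaprime}, the middle one is then at least $l/C$. A shape has $O(1)$ segments, and $\omega(h_1)\omega(h_2)=O(1/m)$. By Lemma \ref{three}, its contribution to $\E\|H\|^2$ is therefore at most
\begin{equation}\label{crude}
CFm^{-7/2}(1+l)^{-5/2}.
\end{equation}

Fix $\eta\in(0,1)$ and consider first the shapes with $l\le\eta m$. They are of kind (I), since otherwise the left side of one loop shares no edge with the other loop. For this kind,
\[
l=(h_1-x)+(h_2-x)+(h_1-y)+(h_2-y).
\]
So there are $O(m^3(1+l)^2)$ shapes with a given $l$. By \eqref{crude}, those with $l\le\eta m$ contribute at most $CF(\sqrt\eta+o(1))$ in total.

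Each shape with $l>\eta m$ contributes at most $C_\eta Fm^{-6}$. The $O(m^5)$ degenerate ones, with fewer than four branch vertices, thus contribute at most $o(1)F$. The others have mass $\sigma^8$, and the second bound of Lemma \ref{three} applies to them. Moreover,
\[
\omega(h_1)\,\omega(h_2)\,\sigma^8\kappa^2\Delta^{-5/2}=\frac{\Gamma}{(h_1h_2)^3}.
\]
By Lemma \ref{segments} and \eqref{deltaprime}, such a shape contributes at most
\[
(1+o(1))\frac{\Gamma}{(h_1h_2)^3}\Big[(1-1/A)^{-5/2}\,\frac cm\,f(m)\,\one_{\rm aligned}+10\cdot16^{5/2}\cdot19F\Big].
\]

As $\Gamma$ is bounded on $\{l>\eta m\}$, the sum over these shapes is a Riemann sum in six variables. The variable $\min(s_1,s_2)/m$ gives a factor of at most $L$. Altogether,
\[
\E\|H\|^2\le L\Big[(1-1/A)^{-5/2}Qf(m)+2\cdot10^5\,Q'F\Big]+CF\sqrt\eta+o(1)F.
\]
By Lemma \ref{integrals} the bracket is at most $1500f(m)+0.3F$. Choosing $\eta$ small and then $m$ large completes the proof. \qed

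\end{document}
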